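\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\cTG}{\mathcal{T}_h^\Gamma}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\jump}[1]{[\![#1]\!]}

\title{Preconditioners for unstabilized CutFEM that are uniform in the mesh size, the cut and the polynomial degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study unfitted finite element methods of arbitrary degree $k$ on simplicial meshes, without ghost penalty or aggregation. The preconditioner is the additive Schwarz method with vertex patches and a standard linear finite element coarse problem. For domains given by a piecewise linear level set function, as in isoparametric CutFEM, we prove bounds that hold uniformly in the mesh size and for arbitrarily small cuts. For a Neumann problem and for a conforming discretization of the Dirichlet problem, the condition number is bounded independently of $k$. For the symmetric Nitsche method it is at most $Ck$, and $\lceil\sqrt k\,\rceil$ Chebyshev sweeps over the boundary patches make it independent of $k$. The same is true for an interface problem, uniformly in the coefficient contrast. The analysis extends to curved level sets if certain patches are merged. It rests on projective maps of the simplices that preserve both the finite element space and the physical domain. We also show that a ghost penalty can make the condition number for the same preconditioner grow exponentially in $k$.
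\end{abstract}

\section{Introduction}
Unfitted methods such as CutFEM and the finite cell method use standard finite element spaces on a mesh that ignores the boundary or interface, cf.\ the overviews \cite{CutFEM,review}. They offer high order accuracy without mesh generation, but their linear systems are hard to solve. A polynomial can be small on the physical part of a simplex and large on the rest. The ratio is unbounded for small cuts, and for a fixed cut it grows exponentially with the degree $k$.

On fitted meshes, the additive Schwarz method with vertex patches and a lowest order coarse space has a condition number that is bounded independently of $h$ and $k$ \cite{Pavarino,SMPZ}; see also \cite{FalkWinther}. Schwarz methods are widely used for unstabilized unfitted discretizations, too \cite{PrenterAS,PrenterMG,Jomo}. There the evidence is numerical, and Voet et al.\ \cite{Voet} have found counterexamples for common choices of the blocks.

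The optimality proofs that we know of for unfitted methods concern a \emph{fixed} degree. Lehrenfeld and Reusken \cite{LR} treat an unstabilized interface method with linear elements in two dimensions. Gro{\ss} and Reusken \cite{GR1,GR2} treat any fixed degree, with a ghost penalty. According to \cite{BadiaManyer}, Wichrowski has given a two-level analysis of vertex patch multigrid for ghost penalty methods that is uniform in $h$ and in the cut. In computations with such stabilizations, patch methods deteriorate as $k$ grows \cite{CuiKanschat,BHLL}. Burman et al.\ \cite{BHLL} prove $k$-explicit coercivity of a stabilized method and point out that this does not control conditioning. Merging or aggregating cells can avoid exponential growth in $k$ \cite{ChenLiu,BNV}, but it changes the space and leaves a condition number that depends on $h$ and $k$.

In this paper we prove condition number bounds that are \emph{uniform in $h$, in the cut and in $k$ simultaneously}, for the unmodified unfitted space. To our knowledge they are the first of this kind. For a piecewise linear level set function and the ordinary vertex patches the results are as follows.
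\begin{itemize}
\item For a Neumann problem, and for the Dirichlet problem with the level set function as a weight, the condition number is bounded by a constant (Theorem~\ref{thmC}).
\item For the symmetric Nitsche method it is bounded by $Ck$. With $\lceil\sqrt k\,\rceil$ sweeps over the boundary patches it is bounded by a constant (Theorem~\ref{thmCm}).
\item The two Nitsche bounds also hold for an interface problem, with constants independent of the contrast (Theorem~\ref{thmI}).
\end{itemize}
We do not know whether the extra sweeps are necessary. Theorems~\ref{thmC} and~\ref{thmCm} also cover curved level sets. In that case patches are merged along mesh edges that stay within $O(h^2)$ of the boundary, and the Nitsche bound is expressed in terms of the penalty parameter.

The idea of the proof is the following. The natural splitting $v=\sum_z\lambda_zv$ with hat functions $\lambda_z$ raises the degree, and the usual ways of lowering it again use values outside the physical domain. We instead write $v$ as a homogeneous polynomial of degree $k$ in the $\lambda_z$ and multiply these variables by $e^{-1/k}$, one after another. Each step changes $v$ only in one vertex patch. After the last step $v$ has become $e^{-1}v$, so the increments add up to a fixed multiple of $v$. Each intermediate function is a harmless weight times the composition of $v$ with a piecewise projective map. \emph{If the exterior vertices are treated first, all these maps send the physical domain into itself.} No value of $v$ outside the domain is ever needed. Rescaling barycentric coordinates is a classical way to reparametrize rational B\'ezier patches, and a different splitting that is diagonal in the barycentric monomials is used on uncut simplices in \cite{DST}.

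We compare this with \cite{GR1,GR2}, from which we take the idea of using a standard Poisson problem on an interior mesh as the global part of the preconditioner. There the ghost penalty makes the energy norm equivalent to a norm on complete simplices, and the stabilization is found to be essential for the proposed preconditioners. That equivalence cannot be uniform in $k$, and we avoid it. For vertex patches the conclusion is in fact reversed: adding a ghost penalty can destroy robustness in $k$ (Proposition~\ref{propGP}).

Section~\ref{sec:disc} introduces the discretizations. The subspace splitting is analyzed in Section~\ref{sec:split} and the preconditioners in Section~\ref{sec:prec}. Section~\ref{sec:interface} treats the interface problem, and Section~\ref{sec:ex} contains two counterexamples.

\section{CutFEM: unstabilized fictitious domain methods}\label{sec:disc}
Let $\Omega^\ast\subset\R^d$, $d\ge2$, be a bounded polyhedral Lipschitz domain with a conforming, shape regular triangulation $\T_h^\ast$. Simplices are closed, $h_T=\operatorname{diam}T$, and $h$ denotes the piecewise constant mesh size. Quasi-uniformity is not assumed. The level set function $\phi$ is continuous, is $C^2$ on each simplex, and is scaled such that $|\nabla\phi|\le1$. We assume that $\Omega:=\{\phi>0\}$ is a Lipschitz domain with boundary $\Gamma=\{\phi=0\}\subset\Omega^\ast$. Put
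\[
K_T:=T\cap\Omega,\quad \Gamma_T:=T\cap\Gamma,\quad
\T_h:=\{T\in\T_h^\ast\,|\,K_T\ne\emptyset\},\quad
\cTG:=\{T\in\T_h\,|\,\Gamma_T\ne\emptyset\},
\]
and $\Omega_h:=\bigcup_{T\in\T_h}T$. For $T\in\T_h$ we measure the depth of $K_T$ and the nonlinearity of $\phi$ by
\[
\delta_T:=\max_T\phi>0,\qquad \epsilon_T:=\tfrac12h_T^2\max_T\|\nabla^2\phi\|_2 .
\]
Thus
\begin{equation}\label{taylor}
|\phi(y)-\phi(x)-\nabla\phi(x)\cdot(y-x)|\le\epsilon_Th_T^{-2}|y-x|^2\le\epsilon_T,\qquad x,y\in T.
\end{equation}
We assume that there is a $c_0>0$ such that every $T\in\cTG$ has a vertex $z_T$ with
\begin{equation}\label{resolve}
|\phi(z_T)|\ge\max\{c_0h_T,\,2\epsilon_T\}.
\end{equation}
By shape regularity this holds if $|\nabla\phi|$ is bounded from below on $\Gamma$ and $\epsilon_T/h_T$ is small. The vertex $z_T$ may lie on either side of $\Gamma$, so $|K_T|$ and $\delta_T$ can be arbitrarily small.

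The constants in $\lesssim$ and $\sim$ depend only on $d$, shape regularity, $c_0$, $\Omega^\ast$ and the Lipschitz character of $\Omega$, and on the parameter $\gamma$ below where it occurs. They are \emph{independent of $h$, of $k$ and of the position of $\Gamma$ in the mesh}. The main example is the piecewise linear interpolant $\phi$ of a smooth nondegenerate level set function. Then $\epsilon_T=0$, and $c_0$ and the Lipschitz character are uniform for small $h$.

For $k\ge1$ let
\[
V_h:=\{\,v\in C(\Omega_h)~|~v_{|T}\in\Pol_k\ \text{ for all }T\in\T_h\,\}.
\]
We consider three bilinear forms on this space:
\begin{align}
a_h(u,v)&:=(\nabla u,\nabla v)_\Omega+(u,v)_\Omega,\tag{N}\\
a_h(u,v)&:=(\nabla(\phi u),\nabla(\phi v))_\Omega,\tag{W}\\
a_h(u,v)&:=(\nabla u,\nabla v)_\Omega-(\partial_nu,v)_\Gamma-(u,\partial_nv)_\Gamma+\sum_{T\in\cTG}\sigma_T(u,v)_{\Gamma_T}.\tag{D}
\end{align}
In each case $\|v\|_a^2:=a_h(v,v)$. The form (N) belongs to the Neumann problem for $-\Delta u+u=f$.

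The form (W) is the Galerkin discretization of the Poisson equation in $\phi V_h\subset H_0^1(\Omega)$. Such weighted spaces go back to Kantorovich and are used in \cite{HRW,phiFEM}. For (W) we also assume $\phi\ge c_0\dist(\cdot,\Gamma)$ in $\Omega$. Hardy's inequality then reads $\|u/\phi\|_\Omega\lesssim\|\nabla u\|_\Omega$ for $u\in H^1_0(\Omega)$, and it gives
\begin{equation}\label{normW}
\|v\|_a^2\sim\|\phi\nabla v\|_\Omega^2+\|v\|_\Omega^2\qquad\text{in case (W)}.
\end{equation}

The form (D) is the symmetric Nitsche method for the Poisson equation, with an elementwise penalty as is usual without stabilization \cite{review}. We require the penalty to be \emph{admissible}, that is,
\begin{equation}\label{adm}
\sigma_T\ge h_T^{-1},\qquad 4\|\nabla q\|_{\Gamma_T}^2\le\sigma_T\|\nabla q\|_{K_T}^2\quad\text{for all }q\in\Pol_k,\ T\in\cTG .
\end{equation}
By the Cauchy--Schwarz inequality we then have, in case (D),
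\begin{equation}\label{normD}
\tfrac12\|v\|_b^2\le\|v\|_a^2\le\tfrac32\|v\|_b^2,\qquad
\|v\|_b^2:=\|\nabla v\|_\Omega^2+\sum_{T\in\cTG}\sigma_T\|v\|_{\Gamma_T}^2 .
\end{equation}

\begin{lemma}\label{lempen}
Let $T\in\cTG$. Assume that $\phi$ is concave on $T$ (for instance linear), or that $\delta_T\ge2\epsilon_T$. Then
\begin{equation}\label{invtrace}
\|\nabla q\|_{\Gamma_T}^2\le2dk^2\delta_T^{-1}\|\nabla q\|_{K_T}^2\quad\text{for all }q\in\Pol_k .
\end{equation}
Hence \eqref{adm} holds on $T$ for
\begin{equation}\label{pen}
\sigma_T=\gamma k^2/\delta_T,\qquad\gamma\ge8d\ \text{ fixed}.
\end{equation}
\end{lemma}
\begin{proof}
Choose $y\in T$ with $\phi(y)=\delta_T$. Concavity or \eqref{taylor} gives $\nabla\phi(x)\cdot(y-x)\ge\delta_T/2$ for $x\in\Gamma_T$. Along a ray from $y$, the function $\phi$ therefore has a negative derivative at each of its zeros in $T$, so it has at most one. It follows that $(x,r)\mapsto y+r(x-y)$ maps $\Gamma_T\times(0,1)$ injectively into $K_T$. Its Jacobian is $r^{d-1}|n\cdot(x-y)|\ge r^{d-1}\delta_T/2$. Univariate polynomials $p$ of degree at most $k-1$ satisfy
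\[
p(1)^2\le k(k+d-1)\int_0^1p(r)^2r^{d-1}\,dr ,
\]
cf.\ \cite{WH,BHLL}. We apply this to the components of $\nabla q$ on each ray and use $k(k+d-1)\le dk^2$ to get \eqref{invtrace}. Finally, $\delta_T\le h_T$ gives $\sigma_T\ge h_T^{-1}$.
\end{proof}

In all three cases $a_h$ is a scalar product on $V_h$. Its matrix in the nodal basis is denoted by $\bA$.

\section{A subspace splitting that is stable for all degrees}\label{sec:split}
Let $\N$ be the set of vertices of $\T_h$. For a vertex $z$, let $\lambda_z$ be its piecewise linear hat function and $\omega_z$ the support of $\lambda_z$. With $\epsilon_z:=\max\{\epsilon_T\,|\,z\in T\in\T_h\}$, we call $z\in\N$
\[
\text{\emph{outer} if }\phi(z)\le-2\epsilon_z,\qquad
\text{\emph{inner} if }\phi(z)>2\epsilon_z,\qquad
\text{\emph{critical} otherwise}.
\]
We partition $\N$ into blocks $Z_1,\dots,Z_J$. Each outer or inner vertex is a block by itself. The critical vertices are grouped into their connected components with respect to the edges of $\T_h$. The local spaces are
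\[
V_j:=\{\,v\in V_h~|~v(x)=0\ \text{ whenever }\lambda_z(x)=0\text{ for all }z\in Z_j\,\}.
\]
Each $V_j$ is spanned by nodal basis functions, and on any simplex at most $d+1$ of these spaces are nonzero. \emph{If $\phi$ is piecewise linear, there are no critical vertices and the $V_j$ are the usual vertex patch spaces.}

For the analysis we number the outer blocks first, then the critical ones, and then the inner ones. Put $U_j:=Z_1\cup\dots\cup Z_j$ and $U_0:=\emptyset$. For every $j$ and every $T\in\T_h$ at least one of the following holds:
\begin{equation}\label{alt}
\begin{split}
&\text{(a) all vertices of $T$ that belong to $U_j$ are outer;}\\
&\text{(b) all vertices of $T$ that do not belong to $U_j$ are inner.}
\end{split}
\end{equation}
Indeed, the critical vertices of $T$ lie in one block. So if (a) fails, $U_j$ contains all outer and all critical vertices of $T$.

For $t>0$ let $t_z:=t$ if $z\in U_j$ and $t_z:=1$ otherwise. On $\Omega_h$ we define
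\begin{equation}\label{defF}
s_{j,t}(x):=\sum_{z\in\N}t_z\lambda_z(x),\qquad
F_{j,t}(x):=\frac1{s_{j,t}(x)}\sum_{z\in\N}t_z\lambda_z(x)\,z .
\end{equation}
The map $F_{j,t}$ is continuous. On each simplex $T$ it is a projective bijection $T\to T$ that fixes the vertices, and its inverse is $F_{j,1/t}$. Our main tool is the operator
\begin{equation}\label{defS}
S_jv:=s_{j,\tau}^k\,(v\circ F_{j,\tau}),\qquad\tau:=e^{-1/k}.
\end{equation}
On $T$, a function $v\in V_h$ is a homogeneous polynomial $P((\lambda_z)_z)$ of degree $k$ in the barycentric coordinates, and then $S_jv=P((t_z\lambda_z)_z)$ with $t=\tau$. Hence $S_j$ maps $V_h$ into $V_h$, and
\begin{equation}\label{Sprop}
S_0v=v,\qquad S_Jv=e^{-1}v,\qquad S_{j-1}v-S_jv\in V_j .
\end{equation}

In the next three lemmas $j$ is fixed and we write $U$, $s_t$, $F_t$, $S$. The first one shows that $F_t$ respects the physical domain.

\begin{lemma}\label{leminv}
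Let $T\in\T_h$, $0<t\le1$ and $x\in T$ with $\phi(x)\ge0$. Then
\begin{equation}\label{inv1}
\phi(F_t(x))\ge t\,\phi(x).
\end{equation}
In particular $F_t(K_T)\subset K_T$. If $\phi(x)=0$, then also
\begin{equation}\label{inv2}
\phi(F_t(x))\le3\,t^{-1}(1-t)\,\delta_T .
\end{equation}
\end{lemma}
\begin{proof}
Let $\xi=\theta_0y+\sum_z\theta_zz$ be a convex combination of a point $y\in T$ and vertices $z$ of $T$. We expand $\phi$ about $\xi$. The linear terms cancel, and \eqref{taylor} gives
\[
\Big|\phi(\xi)-\theta_0\phi(y)-\sum_z\theta_z\phi(z)\Big|
\le\frac{\epsilon_T}{h_T^2}\Big(\theta_0|y-\xi|^2+\sum_z\theta_z|z-\xi|^2\Big)\le\epsilon_T\sum_z\theta_z .
\]
The last step uses that the second moment about the mean $\xi$ is at most the second moment about $y$. If the vertices that occur are all outer or all inner, the values $\phi(z)$ have one sign and $\epsilon_T\le|\phi(z)|/2$. In that case
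\begin{equation}\label{comb}
\phi(\xi)=\theta_0\phi(y)+c\sum_z\theta_z\phi(z)\quad\text{for some }c\in[\tfrac12,\tfrac32].
\end{equation}

Write $s=s_t(x)\in[t,1]$ and $\lambda_z=\lambda_z(x)$. In case (a) of \eqref{alt} we apply \eqref{comb} to the convex combination $x=sF_t(x)+(1-t)\sum_{z\in U}\lambda_zz$. This yields
\[
s\,\phi(F_t(x))=\phi(x)+c\,(1-t)\mu,\qquad\mu:=\sum_{z\in U}\lambda_z|\phi(z)|,
\]
and \eqref{inv1} follows. The left-hand side is at most $\delta_T$ for every $t\in(0,1]$, and $\mu$ does not depend on $t$. Letting $t\to0$ shows $\mu\le2\delta_T$, which gives \eqref{inv2}.

In case (b) we apply \eqref{comb} to $F_t(x)=\frac tsx+\frac{1-t}s\sum_{z\notin U}\lambda_zz$ and get
\[
s\,\phi(F_t(x))=t\phi(x)+c\,(1-t)\sum_{z\notin U}\lambda_z\phi(z).
\]
The last sum lies in $[0,\delta_T]$, so both estimates follow.
\end{proof}

\begin{lemma}\label{lemvol}
Let $\rho=1$ or $\rho=\phi$. For all $T\in\T_h$ and $v\in V_h$,
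\[
\|\rho\,Sv\|_{K_T}\lesssim\|\rho v\|_{K_T},\qquad
\|\rho\nabla Sv\|_{K_T}\lesssim\|\rho\nabla v\|_{K_T}+h_T^{-1}\|\rho v\|_{K_T}.
\]
The constants depend only on $d$ and shape regularity.
\end{lemma}
\begin{proof}
From \eqref{defF} we have
\[
F_t(x)-x=-\frac{1-t}{s_t(x)}\sum_{z\in U}\lambda_z(x)(z-x).
\]
Since $|\nabla\lambda_z|\lesssim h_T^{-1}$, it follows that on $T$
\begin{equation}\label{DF}
|DF_t|\lesssim1,\qquad|\partial_tF_t|\lesssim h_T\qquad\text{for }e^{-1}\le t\le e .
\end{equation}
The first bound also applies to $F_t^{-1}=F_{1/t}$. For $t\in[\tau,1]$, Lemma~\ref{leminv} gives $F_t(K_T)\subset K_T$ and $\rho\le e\,(\rho\circ F_t)$ on $K_T$. A change of variables yields
\begin{equation}\label{cov}
\|\rho\,(f\circ F_t)\|_{K_T}\lesssim\|\rho f\|_{K_T}\qquad\text{for }f\in L^2(K_T),\ t\in[\tau,1].
\end{equation}
Furthermore $0<s_\tau^k\le1$ and $|\nabla s_\tau^k|\lesssim k(1-\tau)h_T^{-1}\le h_T^{-1}$. The claim now follows from \eqref{defS} by the product rule and the chain rule.
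\end{proof}

For Nitsche's method we also need the trace of $Sv$. The factor $\delta_T$ in the next estimate compensates the large penalty on small cuts.

\begin{lemma}\label{lemtr}
For all $T\in\cTG$ and $v\in V_h$,
\[
\|Sv\|_{\Gamma_T}^2\lesssim\|v\|_{\Gamma_T}^2+k^{-1}\delta_T\|\nabla v\|_{K_T}^2 .
\]
\end{lemma}
\begin{proof}
Since $s_\tau\le1$, it suffices to estimate $v\circ F_\tau$. We use polar coordinates $(r,\vartheta)$ centered at $z_T$. By \eqref{taylor} and \eqref{resolve}, every $x\in\Gamma_T$ satisfies
\[
c_0h_T\le|x-z_T|\le h_T,\qquad\operatorname{sign}(\phi(z_T))\,\nabla\phi(x)\cdot(z_T-x)\ge\tfrac12c_0h_T .
\]
Thus $\Gamma_T$ meets each ray from $z_T$ at most once, at a distance $\sim h_T$ and at an angle bounded away from zero. Its surface measure is therefore $\sim h_T^{d-1}d\vartheta$.

\emph{Case $\phi(z_T)>0$.} The open segment of length $c_0h_T/(2k)$ that starts at $x\in\Gamma_T$ and points to $z_T$ lies in $K_T$, and $r\sim h_T$ on it. We integrate the one-dimensional trace inequality on these segments over $\vartheta$ and obtain
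\begin{equation}\label{trace}
\|w\|_{\Gamma_T}^2\lesssim kh_T^{-1}\|w\|_{K_T}^2+k^{-1}h_T\|\nabla w\|_{K_T}^2,\qquad w\in H^1(T).
\end{equation}
Take
\[
w:=v-v\circ F_\tau=\int_\tau^1(\nabla v\circ F_t)\cdot\partial_tF_t\,dt .
\]
By \eqref{DF}, \eqref{cov} and $1-\tau\le1/k$ we have $\|w\|_{K_T}\lesssim k^{-1}h_T\|\nabla v\|_{K_T}$. The chain rule and \eqref{cov} give $\|\nabla w\|_{K_T}\lesssim\|\nabla v\|_{K_T}$. Hence $\|w\|_{\Gamma_T}^2\lesssim k^{-1}h_T\|\nabla v\|_{K_T}^2$. This proves the claim, because $c_0h_T\le\phi(z_T)\le\delta_T$.

\emph{Case $\phi(z_T)<0$.} Let $\Gamma':=F_\tau(\Gamma_T)$. By \eqref{DF}, $\|v\circ F_\tau\|_{\Gamma_T}\sim\|v\|_{\Gamma'}$. The map $F_\tau$ is projective and fixes $z_T$, so it permutes the rays from $z_T$ within $T$. It is also uniformly bi-Lipschitz. Hence $\Gamma'$, too, meets each ray at most once, at a distance $\sim h_T$ and at an angle bounded away from zero, and its surface measure is $\sim h_T^{d-1}d\vartheta$.

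At points $x\in T$ with $\phi(x)\ge0$ we have $r\sim h_T$. At these points \eqref{taylor} and \eqref{resolve} show that the derivative of $\phi$ in the direction of $z_T$ is at most $-c_0/2$. For $y\in\Gamma'$, Lemma~\ref{leminv} gives $0\le\phi(y)\lesssim\delta_T/k$. Moving from $y$ towards $z_T$, we therefore stay in $K_T$ until we reach a point $y'\in\Gamma_T$, and $|y-y'|\lesssim\delta_T/k$. Consequently
\[
v(y)^2\lesssim v(y')^2+k^{-1}\delta_T\int_{[y,y']}|\nabla v|^2\,dr .
\]
We multiply by $h_T^{d-1}$ and integrate over the directions $\vartheta$ of the points of $\Gamma'$ to obtain the claim.
\end{proof}

\begin{corollary}\label{corloc}
For $r\in V_h$ put $r_j:=(1-e^{-1})^{-1}(S_{j-1}r-S_jr)$. Then $r_j\in V_j$ and $r=\sum_{j=1}^Jr_j$. For $\rho=1$ and for $\rho=\phi$ we have
\begin{align}
\sum_j\|r_j\|_{K_T}^2&\lesssim\|r\|_{K_T}^2,&&T\in\T_h,\label{loc0}\\
\sum_j\|\rho\nabla r_j\|_{K_T}^2&\lesssim\|\rho\nabla r\|_{K_T}^2+h_T^{-2}\|\rho r\|_{K_T}^2,&&T\in\T_h,\label{loc1}\\
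\sum_j\|r_j\|_{\Gamma_T}^2&\lesssim\|r\|_{\Gamma_T}^2+k^{-1}\delta_T\|\nabla r\|_{K_T}^2,&&T\in\cTG.\label{loc2}
\end{align}
\end{corollary}
\begin{proof}
By \eqref{Sprop}, $r_j\in V_j$ and the sum telescopes to $r$. On each simplex at most $d+1$ terms are nonzero, and Lemmas~\ref{lemvol} and~\ref{lemtr} apply to each of them.
\end{proof}

It remains to control the term $h_T^{-2}\|\rho r\|_{K_T}^2$ by a coarse space. Let $\N^0\subset\N$ consist of the vertices that belong to no simplex of $\cTG$. For these vertices $\omega_z\subset\Omega$. With $\bar u_z$ the mean of $u$ over $\omega_z$, put $I_0u:=\sum_{z\in\N^0}\bar u_z\lambda_z$.

\begin{lemma}\label{lemI0}
For all $u\in H^1(\Omega)$,
\[
\|\nabla I_0u\|_\Omega+\|h^{-1}(u-I_0u)\|_\Omega\lesssim\|\nabla u\|_\Omega+\|h^{-\frac12}u\|_\Gamma .
\]
\end{lemma}
\begin{proof}
We first prove the Hardy type inequality
\begin{equation}\label{hardy}
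\big\|(\dist(\cdot,\Gamma)+h)^{-1}u\big\|_\Omega\lesssim\|\nabla u\|_\Omega+\|h^{-\frac12}u\|_\Gamma .
\end{equation}
Let $\tilde h$ be continuous and piecewise linear with $\tilde h(z)=\max_{T\ni z}h_T$. Then $\tilde h\sim h$ and $|\nabla\tilde h|\lesssim1$. A fixed neighborhood of $\Gamma$ in $\Omega$ is covered by finitely many Lipschitz charts. The points of a chart are $x=y+r\nu$, with $y\in\Gamma$, $0<r<r_0$ and a fixed unit vector $\nu$, and they satisfy $r\lesssim\dist(x,\Gamma)$. Thus $r+\tilde h(y)\lesssim\dist(x,\Gamma)+h(x)$. For $\eta>0$, integration by parts and Young's inequality give
\[
\int_0^{r_0}\frac{f(r)^2}{(r+\eta)^2}\,dr\le\frac{2f(0)^2}\eta+4\int_0^{r_0}f'(r)^2\,dr .
\]
We use this with $f(r)=u(y+r\nu)$ and $\eta=\tilde h(y)$, and integrate over $y$. Away from $\Gamma$ we use the Friedrichs inequality $\|u\|_\Omega\lesssim\|\nabla u\|_\Omega+\|u\|_\Gamma$. This proves \eqref{hardy}.

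Now write $u-I_0u=\sum_{z\in\N^0}\lambda_z(u-\bar u_z)+\sum_{z\in\N\setminus\N^0}\lambda_zu$. The Poincar\'e inequality on the patches and their finite overlap give
\[
\|\nabla(u-I_0u)\|_\Omega^2+\|h^{-1}(u-I_0u)\|_\Omega^2\lesssim\|\nabla u\|_\Omega^2+\sum_{z\in\N\setminus\N^0}\|h^{-1}u\|_{\omega_z\cap\Omega}^2 .
\]
On the patches in the last sum $\dist(\cdot,\Gamma)\lesssim h$, so \eqref{hardy} applies.
\end{proof}

We define a coarse space $W_h$, a norm $\|\cdot\|_c$ on it and a map $R_0:W_h\to V_h$.
\begin{itemize}
\item For (N), $W_h$ is the linear finite element space on $\T_h^\ast$, $\|w\|_c:=\|w\|_{H^1(\Omega^\ast)}$, and $R_0$ is the restriction to $\Omega_h$.
\item For (D) and (W), $W_h:={\rm span}\{\lambda_z\,|\,z\in\N^0\}$ and $\|w\|_c:=\|\nabla w\|_\Omega$. We set $R_0w:=w$ for (D) and $R_0w:=\sum_{z\in\N^0}w(z)\phi(z)^{-1}\lambda_z$ for (W).
\end{itemize}
In each case the coarse problem is a standard \emph{fitted} linear finite element problem that does not depend on $k$. From now on $\rho:=\phi$ for (W) and $\rho:=1$ otherwise.

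\begin{lemma}\label{lemcoarse}
We have $\|R_0w\|_a\lesssim\|w\|_c$ for all $w\in W_h$. For every $v\in V_h$ there is a $w\in W_h$ with
\[
\|w\|_c+\|h^{-1}\rho\,(v-R_0w)\|_\Omega\lesssim\|v\|_a .
\]
\end{lemma}
\begin{proof}
For (N) and (D) the first claim is obvious. For (N), let $w$ be the Cl\'ement interpolant of a bounded extension of $v_{|\Omega}$ to $H^1(\Omega^\ast)$. For (D), take $w=I_0v$ and use Lemma~\ref{lemI0}, $\sigma_T\ge h_T^{-1}$ and \eqref{normD}.

Now consider (W). For $z\in\N^0$ we have $\phi(z)\ge c_0\dist(z,\Gamma)\gtrsim\operatorname{diam}\omega_z$, and hence $\phi\lesssim\phi(z)$ on $\omega_z$. For $w\in W_h$ put
\[
\zeta:=\phi R_0w-w=\sum_{z\in\N^0}\frac{w(z)}{\phi(z)}\,(\phi-\phi(z))\lambda_z .
\]
The function $(\phi-\phi(z))\lambda_z$ is bounded by $h$ and has a uniformly bounded gradient. With Hardy's inequality we get
\[
\|\nabla\zeta\|_\Omega^2+\|h^{-1}\zeta\|_\Omega^2\lesssim\sum_{z\in\N^0}|\omega_z|\frac{w(z)^2}{\phi(z)^2}\lesssim\|w/\phi\|_\Omega^2\lesssim\|\nabla w\|_\Omega^2 .
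\]
This gives the first claim. The second follows from this estimate and Lemma~\ref{lemI0} with $w=I_0(\phi v)$, since $\phi(v-R_0w)=(\phi v-w)-\zeta$.
\end{proof}

We can now state the main result of this section. Let $\mathcal J_\Gamma$ be the set of indices $j$ for which $Z_j$ contains a vertex of a simplex in $\cTG$. Define
\[
\Lambda:=1\ \text{ for (N) and (W)},\qquad
\Lambda:=1+\max_{T\in\cTG}\frac{\sigma_T\delta_T}k\ \text{ for (D)}.
\]
For the penalty \eqref{pen} we have $\Lambda=1+\gamma k$.

\begin{theorem}\label{thmsplit}
Every $v\in V_h$ has a decomposition $v=R_0w+\sum_{j=1}^Jv_j$ with $w\in W_h$, $v_j\in V_j$ and
\begin{equation}\label{stable}
\|w\|_c^2+\sum_{j\notin\mathcal J_\Gamma}\|v_j\|_a^2+\frac1\Lambda\sum_{j\in\mathcal J_\Gamma}\|v_j\|_a^2\lesssim\|v\|_a^2 .
\end{equation}
\end{theorem}
\begin{proof}
Take $w$ from Lemma~\ref{lemcoarse} and put $r:=v-R_0w$. Then $\|r\|_a+\|h^{-1}\rho r\|_\Omega\lesssim\|v\|_a$. Let $v_j:=r_j$ be given by Corollary~\ref{corloc}. For (N) and (W) the claim follows by summing \eqref{loc0} and \eqref{loc1} over $T$, using \eqref{normW} for (W).

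For (D), \eqref{loc1} gives $\sum_j\|\nabla v_j\|_\Omega^2\lesssim\|v\|_a^2$. If $j\notin\mathcal J_\Gamma$, then $v_j$ vanishes on all cut simplices and $\|v_j\|_a=\|\nabla v_j\|_\Omega$. For the other indices, \eqref{loc2} gives
\[
\sum_j\sum_{T\in\cTG}\sigma_T\|v_j\|_{\Gamma_T}^2\lesssim\sum_{T\in\cTG}\Big(\sigma_T\|r\|_{\Gamma_T}^2+\frac{\sigma_T\delta_T}k\|\nabla r\|_{K_T}^2\Big)\le\Lambda\|r\|_b^2 .
\]
Together with \eqref{normD} this proves \eqref{stable}.
\end{proof}

\section{Preconditioners that are optimal in $h$ and $k$}\label{sec:prec}
Let $\bR_0$ be the matrix of $R_0$ and $\bA_0$ the stiffness matrix of $\|\cdot\|_c^2$. Let $\bB_0$ be symmetric and spectrally equivalent to $\bA_0$. The constants below also depend on this equivalence. One may take $\bB_0=\bA_0$, or a multilevel method for standard linear elements as discussed in \cite{GR1}. For $j\ge1$ let $\bR_j$ be the matrix of the embedding $V_j\subset V_h$, so that $\bA_j:=\bR_j^T\bA\bR_j$ is a principal submatrix of $\bA$. The additive Schwarz preconditioner is
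\begin{equation}\label{defC}
\bC:=\bR_0\bB_0^{-1}\bR_0^T+\sum_{j=1}^J\bR_j\bA_j^{-1}\bR_j^T .
\end{equation}
Neither the operators $S_j$ nor the ordering of the blocks appear in it.

We identify functions with their coefficient vectors and use the additive Schwarz lemma \cite[Chapter 2]{TW}. It states the following. If $\mathbf M=\sum_l\mathbf E_l\mathbf D_l^{-1}\mathbf E_l^T$, the $\mathbf D_l$ are symmetric positive definite, and the ranges of the $\mathbf E_l$ span the whole space, then
\begin{equation}\label{ASL}
\langle\mathbf M^{-1}v,v\rangle=\min\Big\{\sum_l\langle\mathbf D_lv_l,v_l\rangle~\Big|~v=\sum_l\mathbf E_lv_l\Big\}.
\end{equation}
At most $d+1$ local spaces are nonzero on a simplex. Using \eqref{normD} in case (D), we therefore have
\begin{equation}\label{overlap}
\Big\|\sum_jv_j\Big\|_a^2\le L\sum_j\|v_j\|_a^2\quad\text{for all }v_j\in V_j,\qquad L:=3(d+1).
\end{equation}

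\begin{theorem}\label{thmC}
The spectral condition number satisfies $\kappa(\bC\bA)\lesssim\Lambda$. In particular,
\[
\kappa(\bC\bA)\lesssim1\ \text{ for {\rm(N)} and {\rm(W)}},\qquad
\kappa(\bC\bA)\lesssim k\ \text{ for {\rm(D)} with an admissible penalty \eqref{pen}}.
\]
\end{theorem}
\begin{proof}
From \eqref{ASL}, \eqref{overlap} and the boundedness of $R_0$ we get $\|v\|_a^2\lesssim\langle\bC^{-1}v,v\rangle$. From \eqref{ASL} and Theorem~\ref{thmsplit} we get $\langle\bC^{-1}v,v\rangle\lesssim\Lambda\|v\|_a^2$.
\end{proof}

In \eqref{stable} the factor $\Lambda$ affects only the boundary blocks, so it can be removed by additional work on these blocks. Repeated smoothing on cut patches is used in the experiments of \cite{CuiKanschat}. We combine it with Chebyshev polynomials of the fourth kind, cf.\ \cite{Lottes}. For $m\ge1$ let $q_m$ be the polynomial of degree $m$ with
\[
q_m(L\sin^2\theta)=1-\frac{\sin((2m+1)\theta)}{(2m+1)\sin\theta}=\frac4{2m+1}\sum_{l=1}^m\sin^2(l\theta),\qquad0<\theta\le\frac\pi2 .
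\]
Then $q_m(0)=0$ and $q_m\le2$ on $[0,L]$. If $m\theta\le\pi/2$, the second expression is $\gtrsim m^2\theta^2$. Otherwise $(2m+1)\sin\theta\ge2$, and the first expression is at least $\frac12$. Hence
\begin{equation}\label{qm}
\frac12\le\frac1{q_m(x)}\lesssim1+\frac1{m^2x},\qquad0<x\le L .
\end{equation}
With $\bC_\Gamma:=\sum_{j\in\mathcal J_\Gamma}\bR_j\bA_j^{-1}\bR_j^T$ we define the symmetric preconditioner
\begin{equation}\label{defCm}
\bC_m:=\bR_0\bB_0^{-1}\bR_0^T+\sum_{j\notin\mathcal J_\Gamma}\bR_j\bA_j^{-1}\bR_j^T+q_m(\bC_\Gamma\bA)\bA^{-1}.
\end{equation}
The factor $\bA^{-1}$ cancels because $q_m(0)=0$. The last term requires $m$ sweeps over the boundary blocks and involves only their unknowns.

\begin{theorem}\label{thmCm}
We have $\kappa(\bC_m\bA)\lesssim1+\Lambda/m^2$. In particular, for {\rm(D)} with an admissible penalty \eqref{pen},
\[
\kappa(\bC_m\bA)\lesssim1\qquad\text{for }m=\lceil\sqrt k\,\rceil .
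\]
\end{theorem}
\begin{proof}
Let $V^\Gamma:=\sum_{j\in\mathcal J_\Gamma}V_j$. The operator $P:=\bC_\Gamma\bA$ is the sum of the $a_h$-orthogonal projections onto these $V_j$. It is self-adjoint and positive definite on $V^\Gamma$ and vanishes on the $a_h$-orthogonal complement. By \eqref{ASL}, applied in $V^\Gamma$,
\[
a_h(P^{-1}u,u)=\min\Big\{\sum_{j\in\mathcal J_\Gamma}\|v_j\|_a^2~\Big|~u=\sum_{j\in\mathcal J_\Gamma}v_j\Big\},\qquad u\in V^\Gamma .
\]
By \eqref{overlap}, the spectrum of $P$ on $V^\Gamma$ lies in $(0,L]$. The last term in \eqref{defCm} is the subspace correction on $V^\Gamma$ for the quadratic form $Q(u):=a_h(q_m(P)^{-1}u,u)$. From \eqref{qm} we get
\begin{equation}\label{Q}
\tfrac12\|u\|_a^2\le Q(u)\lesssim\|u\|_a^2+m^{-2}a_h(P^{-1}u,u).
\end{equation}
The lower bound gives $\|v\|_a^2\lesssim\langle\bC_m^{-1}v,v\rangle$ as in the previous proof.

For the other direction, decompose $v$ as in Theorem~\ref{thmsplit} and put $u:=\sum_{j\in\mathcal J_\Gamma}v_j$. Then $a_h(P^{-1}u,u)\lesssim\Lambda\|v\|_a^2$. Since $u=v-R_0w-\sum_{j\notin\mathcal J_\Gamma}v_j$, the estimates \eqref{stable} and \eqref{overlap} also give $\|u\|_a\lesssim\|v\|_a$. Hence $Q(u)\lesssim(1+\Lambda/m^2)\|v\|_a^2$. Now \eqref{ASL} and \eqref{stable} yield $\langle\bC_m^{-1}v,v\rangle\lesssim(1+\Lambda/m^2)\|v\|_a^2$.
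\end{proof}

\begin{remark}\rm
By Lemma~\ref{lempen}, the penalty \eqref{pen} is admissible for every cut if $\phi$ is piecewise linear or concave. The latter includes the ball used in \cite{GR1}, with exact geometry. A thin cut of a nonconcave $\phi$ may need a larger penalty for coercivity, which then enters through $\Lambda$.

The isoparametric method \cite{Lehrenfeld} combines a piecewise linear $\phi$ with a piecewise smooth mesh deformation $\Theta$. Pulling back by $\Theta$ changes the norms of $v$ and $\nabla v$ on $K_T$ and $\Gamma_T$ by factors controlled by the Lipschitz constants of $\Theta$ and $\Theta^{-1}$. The results for (N) and (D) therefore hold for that method with the ordinary vertex patches. The constants and the lower bound for $\gamma$ then also depend on these two Lipschitz constants.
\end{remark}

\begin{remark}\rm
A vertex patch has $O(k^d)$ unknowns. With dense linear algebra, its factorization costs $O(k^{3d})$ operations and each solve $O(k^{2d})$, as on a fitted mesh. For curved $\phi$ a merged block can be large if a long chain of edges stays within $O(h^2)$ of $\Gamma$. This affects the cost but not the condition number. Our results assume exact local solves. The matrices $\bA_j$ are themselves ill-conditioned in the nodal basis, and we do not analyze rounding errors. Nor does preconditioning change the effect of large penalties on the accuracy of (D), cf.\ \cite{review}.
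\end{remark}

\section{An interface problem with arbitrary contrast}\label{sec:interface}
Let $d\in\{2,3\}$. Let $\phi$ be piecewise linear and nonzero at the vertices, with $|\nabla\phi|\le1$ and \eqref{resolve}. We assume that $\Gamma=\{\phi=0\}\subset\Omega^\ast$ divides $\Omega^\ast$ into two connected Lipschitz domains $\Omega_1=\{\phi>0\}$ and $\Omega_2=\{\phi<0\}$. Either of them may be the inclusion. We consider $-\operatorname{div}(\alpha\nabla u)=f$ with natural boundary conditions on $\partial\Omega^\ast$, where $\alpha=\alpha_i$ in $\Omega_i$ and $\alpha_1\ge\alpha_2>0$ are constants.

Let $V_h^i$ and $\delta_{T,i}$ be defined as in Section~\ref{sec:disc}, with $\phi$ for $i=1$ and $-\phi$ for $i=2$. The unfitted Nitsche method of \cite{HH} uses pairs $v=(v^1,v^2)\in V_h^1\times V_h^2$ and the form
\begin{align*}
a_h(u,v):={}&\sum_{i=1}^2\alpha_i(\nabla u^i,\nabla v^i)_{\Omega_i}-(\{\alpha\partial_nu\},\jump v)_\Gamma-(\jump u,\{\alpha\partial_nv\})_\Gamma\\
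&+\sum_{T\in\cTG}\sigma_T(\jump u,\jump v)_{\Gamma_T}.
\end{align*}
Here $\jump v=v^1-v^2$ and $n$ points out of $\Omega_1$. Similarly to \cite{AHD}, we set $D_T:=\delta_{T,1}/\alpha_1+\delta_{T,2}/\alpha_2$ and
\[
\{\alpha\partial_nv\}:=\sum_{i=1}^2\frac{\delta_{T,i}}{\alpha_iD_T}\,\alpha_i\partial_nv^i,\qquad\sigma_T:=\frac{\gamma k^2}{D_T},\qquad\gamma\ge8d .
\]
The weights in this average sum to one. Convexity and \eqref{invtrace} give
\[
4\|\{\alpha\partial_nv\}\|_{\Gamma_T}^2\le\sigma_T\sum_i\alpha_i\|\nabla v^i\|_{T\cap\Omega_i}^2 .
\]
Hence \eqref{normD} holds with $\|v\|_b^2:=\sum_i\alpha_i\|\nabla v^i\|_{\Omega_i}^2+\sum_T\sigma_T\|\jump v\|_{\Gamma_T}^2$. From $c_0h_T\le\max_i\delta_{T,i}\le h_T$ we also get
\begin{equation}\label{sig}
\sigma_T\delta_{T,i}\lesssim k^2\alpha_i,\qquad\alpha_2h_T^{-1}\lesssim\sigma_T\lesssim k^2\alpha_1h_T^{-1}.
\end{equation}
The kernel of $a_h$ consists of the constants $(c,c)$. We work in the quotient by this kernel, so $\kappa$ refers to the nonzero eigenvalues.

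The local space of a vertex is the product of its patch spaces in $V_h^1$ and $V_h^2$, one of which may be absent. The coarse space consists of pairs $(w,w')$ of linear finite element functions. The first is defined on $\Omega^\ast$, and the second is defined on $\Omega_2$ and vanishes on all cut simplices. We put
\[
R_0(w,w'):=(w,w+w'),\qquad\|(w,w')\|_c^2:=\alpha_1\|w\|_{H^1(\Omega^\ast)}^2+\alpha_2\|\nabla w'\|_{\Omega_2}^2 .
\]
The coarse problem thus consists of two fitted problems with constant coefficients. The preconditioners are again defined by \eqref{defC} and \eqref{defCm}.

\begin{theorem}\label{thmI}
With constants that are also independent of $\alpha_1$ and $\alpha_2$,
\[
\kappa(\bC\bA)\lesssim k,\qquad\kappa(\bC_m\bA)\lesssim1+k/m^2 .
\]
\end{theorem}
\begin{proof}
The map $R_0$ is bounded because $R_0(w,w')$ has no jump and $\alpha_2\le\alpha_1$. The estimate \eqref{overlap} holds as before. By the proofs in Section~\ref{sec:prec}, it suffices to show \eqref{stable} with $\Lambda=k$.

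After subtracting a constant from $v$, we may assume that $v^1$ has mean zero on $\Omega_1$. Then $v^1_{|\Omega_1}$ has an extension $u\in H^1(\Omega^\ast)$ with $\alpha_1\|u\|_{H^1(\Omega^\ast)}^2\lesssim\|v\|_a^2$. Let $w$ be its linear Cl\'ement interpolant. For $k\ge2$, the $hp$-Cl\'ement operator of Karkulik and Melenk \cite{KM} gives a continuous piecewise polynomial $\tilde u$ of degree $k-1$ on $\T_h^\ast$ with
\begin{equation}\label{hp}
k\|h^{-1}(u-\tilde u)\|_{\Omega^\ast}+\|\nabla(u-\tilde u)\|_{\Omega^\ast}\lesssim\|u\|_{H^1(\Omega^\ast)}.
\end{equation}
For $k=1$ we take $\tilde u:=w$, and \eqref{hp} holds as well.

Lemma~\ref{lemI0} holds on $\Omega_2$ with the same proof, also if $\Omega_2$ is the outer subdomain. Let $w':=I_0(v^2-u)$. The trace of $v^2-u$ on $\Gamma$ is $-\jump v$. With the lower bound for $\sigma_T$ in \eqref{sig} we get
\begin{equation}\label{w2}
\alpha_2\big(\|\nabla w'\|_{\Omega_2}^2+\|h^{-1}(v^2-u-w')\|_{\Omega_2}^2\big)\lesssim\|v\|_a^2 .
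\end{equation}
Thus $\|(w,w')\|_c\lesssim\|v\|_a$. With $g_z:=\lambda_z(\tilde u-w)$, $r^1:=v^1-\tilde u$ and $r^2:=v^2-\tilde u-w'$ we have
\[
v=R_0(w,w')+\sum_z(g_z,g_z)+(r^1,r^2).
\]
The pair $(g_z,g_z)$ has degree at most $k$, lies in the local space of $z$ and has no jump. Therefore
\[
\sum_z\|(g_z,g_z)\|_a^2\lesssim\alpha_1\big(\|\nabla(\tilde u-w)\|_{\Omega^\ast}^2+\|h^{-1}(\tilde u-w)\|_{\Omega^\ast}^2\big)\lesssim\|v\|_a^2 .
\]
For the remainders, \eqref{hp} and \eqref{w2} give
\begin{equation}\label{rvol}
\sum_i\alpha_i\big(\|\nabla r^i\|_{\Omega_i}^2+\|h^{-1}r^i\|_{\Omega_i}^2\big)\lesssim\|v\|_a^2 .
\end{equation}
On $\Gamma$ we have $r^1=u-\tilde u$ and $r^2=r^1-\jump v$. We apply \eqref{trace} to $u-\tilde u$ on the side of $\Gamma_T$ that contains $z_T$. With \eqref{sig} and \eqref{hp} this yields
\begin{equation}\label{rtr}
\sum_i\sum_{T\in\cTG}\sigma_T\|r^i\|_{\Gamma_T}^2\lesssim k\,\alpha_1\|u\|_{H^1(\Omega^\ast)}^2+\|v\|_a^2\lesssim k\|v\|_a^2 .
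\end{equation}

Finally we split $r^1$ and $r^2$ by Corollary~\ref{corloc}, with the level set functions $\phi$ and $-\phi$, respectively. The proof of that corollary is elementwise, so it applies on both sides. By \eqref{loc1} and \eqref{rvol}, the volume energies of the pieces sum to $\lesssim\|v\|_a^2$. By \eqref{loc2}, \eqref{sig}, \eqref{rvol} and \eqref{rtr}, their penalty terms sum to $\lesssim k\|v\|_a^2$. Penalty terms occur only for vertices of cut simplices. This is \eqref{stable} with $\Lambda=k$.
\end{proof}

\section{Two counterexamples}\label{sec:ex}
We first show that the absence of stabilization matters. We use the direct form of the ghost penalty \cite{Preuss},
\[
g(v,v):=\beta\sum_{(T,T')}h_T^{-2}\|v_T-v_{T'}\|_{T\cup T'}^2,\qquad\beta>0 .
\]
The sum runs over $T\in\cTG$ and the face neighbors $T'\in\T_h$ of $T$, and $v_T$ is the polynomial that agrees with $v$ on $T$. The argument uses the growth of Chebyshev polynomials outside the domain, whose role in CutFEM is also discussed in \cite{BHLL}.

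\begin{proposition}\label{propGP}
Fix $\beta$, the mesh and a piecewise linear $\phi$. Assume that some $z\in\N$ lies outside the closed convex hull of $\Omega$. Let $\bA$ and $\bC$ be built from the form {\rm(D)}, \eqref{pen}, with $g$ added. Then $\kappa(\bC\bA)\ge c\,\varrho^k$ with $c>0$ and $\varrho>1$ independent of $k$.
\end{proposition}
\begin{proof}
Choose an affine function $\ell$ with $|\ell|\le1$ on $\Omega$ and $\ell(z)>1$. Let $v$ be the Chebyshev polynomial of degree $k$ composed with $\ell$. Then $g(v,v)=0$ and $a_h(v,v)\le Ck^4$, while $v(z)$ grows exponentially in $k$.

In any decomposition of $v$, the only component that can be nonzero at $z$ is the one from the patch of $z$. We call it $u$, so that $u(z)=v(z)$. Take $T\in\T_h$ with $z\in T$. This simplex is cut, and its face opposite to $z$ has a vertex in $\Omega$. The neighbor $T'$ across that face therefore belongs to $\T_h$, and $u_{T'}=0$. The polynomial inverse inequality gives
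\[
v(z)^2\le Ck^{2d}\|u\|_T^2\le C'k^{2d}g(u,u).
\]
By \eqref{ASL}, $\lambda_{\min}(\bC\bA)\le C''k^{2d+4}v(z)^{-2}$. On the other hand $\lambda_{\max}(\bC\bA)\ge1$, because the local solves are exact.
\end{proof}

The second example shows that, for curved boundaries, the merging of critical vertices cannot simply be omitted.

\begin{remark}\rm
Consider (D) with $d=2$, and fix $k$ and the mesh. Constants may depend on both. Let $E=[0,1]\times\{0\}$ be an edge and $T$ the triangle above it. Let $p$ be a polynomial of degree $k$ with $k$ simple zeros in $(0,1)$. On $T$ let
\[
\phi=c\,(\eta^2-p(x_1)^2)-x_2/2,
\]
with $c>0$ small and fixed. We let $\eta\to0$, with the other cuts staying nondegenerate so that their penalties remain bounded. The set $K_T$ consists of $k$ convex caps of width $\sim\eta$ and height $\sim\eta^2$. The proof of Lemma~\ref{lempen}, applied to each cap, shows that $\sigma_T=C\eta^{-2}$ is admissible. With this choice $\Lambda$ is bounded, and so is $\|v\|_a$ for $v=p(x_1)$.

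Integration along vertical lines in the caps gives $\|u\|_a^2\gtrsim\eta^{-2}\|u\|_{E\cap\Omega}^2$ for all $u\in V_h$. A function $u$ from the coarse space or from a single vertex patch vanishes at an endpoint of $E$. It is then determined on $E$ by its values at the zeros of $p$, so $\|u\|_{E\cap\Omega}^2\gtrsim\eta\|u\|_E^2$ for small $\eta$. Hence every decomposition of $v$ into such functions has energy $\gtrsim\eta^{-1}$, and the preconditioner with unmerged patches has condition number $\gtrsim\eta^{-1}$. With the blocks of Section~\ref{sec:split} the condition number stays bounded, by Theorem~\ref{thmC}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AHD} C.~Annavarapu, M.~Hautefeuille, and J.~E. Dolbow, \emph{A robust Nitsche's formulation for interface problems}, Comput. Methods Appl. Mech. Engrg., 225--228 (2012).
\bibitem{BadiaManyer} S.~Badia and J.~Manyer, \emph{Geometric multigrid preconditioners for unfitted discretisations of the de Rham complex}, arXiv:2610.22865.
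\bibitem{BNV} S.~Badia, E.~Neiva, and F.~Verdugo, \emph{Robust high-order unfitted finite elements by interpolation-based discrete extension}, arXiv:2201.06632.
\bibitem{CutFEM} E.~Burman, S.~Claus, P.~Hansbo, M.~G. Larson, and A.~Massing, \emph{CutFEM: Discretizing geometry and partial differential equations}, Internat. J. Numer. Methods Engrg., 104 (2015).
\bibitem{BHLL} E.~Burman, P.~Hansbo, M.~G. Larson, and K.~Larsson, \emph{One-sided $p$-explicit stability for high-order cut finite element Nitsche methods}, arXiv:2610.34853.
\bibitem{ChenLiu} Z.~Chen and Y.~Liu, \emph{An arbitrarily high order unfitted finite element method for elliptic interface problems with automatic mesh generation}, arXiv:2209.13857.
\bibitem{CuiKanschat} C.~Cui and G.~Kanschat, \emph{A multigrid method for CutFEM and its implementation on GPU}, arXiv:2508.11608.
\bibitem{PrenterAS} F.~de~Prenter, C.~V. Verhoosel, and E.~H. van Brummelen, \emph{Preconditioning immersed isogeometric finite element methods with application to flow problems}, arXiv:1708.03519.
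\bibitem{PrenterMG} F.~de~Prenter, C.~V. Verhoosel, E.~H. van Brummelen, J.~A. Evans, C.~Messe, J.~Benzaken, and K.~Maute, \emph{Scalable multigrid methods for immersed finite element methods and immersed isogeometric analysis}, arXiv:1903.10977.
\bibitem{review} F.~de~Prenter, C.~V. Verhoosel, E.~H. van Brummelen, M.~G. Larson, and S.~Badia, \emph{Stability and conditioning of immersed finite element methods: analysis and remedies}, arXiv:2208.08538.
\bibitem{DST} L.~Diening, J.~Storn, and T.~Tscherpel, \emph{On the Sobolev and $L^p$-stability of the $L^2$-projection}, arXiv:2008.01801.
\bibitem{phiFEM} M.~Duprez and A.~Lozinski, \emph{$\phi$-FEM: a finite element method on domains defined by level-sets}, SIAM J. Numer. Anal., 58 (2020).
\bibitem{FalkWinther} R.~S. Falk and R.~Winther, \emph{The bubble transform: A new tool for analysis of finite element methods}, arXiv:1312.1524.
\bibitem{GR1} S.~Gro{\ss} and A.~Reusken, \emph{Optimal preconditioners for a Nitsche stabilized fictitious domain finite element method}, arXiv:2107.01182.
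\bibitem{GR2} S.~Gro{\ss} and A.~Reusken, \emph{Analysis of optimal preconditioners for CutFEM}, arXiv:2202.09069.
\bibitem{HH} A.~Hansbo and P.~Hansbo, \emph{An unfitted finite element method, based on Nitsche's method, for elliptic interface problems}, Comput. Methods Appl. Mech. Engrg., 191 (2002).
\bibitem{HRW} K.~H\"ollig, U.~Reif, and J.~Wipper, \emph{Weighted extended B-spline approximation of Dirichlet problems}, SIAM J. Numer. Anal., 39 (2001).
\bibitem{Jomo} J.~Jomo, O.~Oztoprak, F.~de~Prenter, N.~Zander, S.~Kollmannsberger, and E.~Rank, \emph{Hierarchical multigrid approaches for the finite cell method on uniform and multi-level $hp$-refined grids}, arXiv:2010.00881.
\bibitem{KM} M.~Karkulik and J.~M. Melenk, \emph{Local high-order regularization and applications to $hp$-methods}, Comput. Math. Appl., 70 (2015); arXiv:1411.5209.
\bibitem{Lehrenfeld} C.~Lehrenfeld, \emph{High order unfitted finite element methods on level set domains using isoparametric mappings}, Comput. Methods Appl. Mech. Engrg., 300 (2016).
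\bibitem{LR} C.~Lehrenfeld and A.~Reusken, \emph{Optimal preconditioners for Nitsche-XFEM discretizations of interface problems}, Numer. Math., 135 (2017).
\bibitem{Lottes} J.~Lottes, \emph{Optimal polynomial smoothers for multigrid V-cycles}, Numer. Linear Algebra Appl., 30 (2023).
\bibitem{Pavarino} L.~F. Pavarino, \emph{Additive Schwarz methods for the $p$-version finite element method}, Numer. Math., 66 (1994).
\bibitem{Preuss} J.~Preu{\ss}, \emph{Higher order unfitted isoparametric space-time FEM on moving domains}, Master's thesis, University of G\"ottingen, 2018.
\bibitem{SMPZ} J.~Sch\"oberl, J.~M. Melenk, C.~Pechstein, and S.~Zaglmayr, \emph{Additive Schwarz preconditioning for $p$-version triangular and tetrahedral finite elements}, IMA J. Numer. Anal., 28 (2008).
\bibitem{TW} A.~Toselli and O.~Widlund, \emph{Domain Decomposition Methods: Algorithms and Theory}, Springer, 2005.
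\bibitem{Voet} Y.~Voet, M.~M\"oller, P.~Antolin, and C.~Vuik, \emph{Deflation-based preconditioning for immersed finite element methods and immersogeometric analysis}, arXiv:2604.12848.
\bibitem{WH} T.~Warburton and J.~S. Hesthaven, \emph{On the constants in $hp$-finite element trace inverse inequalities}, Comput. Methods Appl. Mech. Engrg., 192 (2003).
\end{thebibliography}

\end{document}
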